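\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\CC}{\#\mathrm{CC}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\title{Connected components and cliques of the split-and-drift random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The split-and-drift random graph $G_{n,r}$ is the stationary state of a Markov chain in which vertices duplicate and edges disappear. Bienvenu, Débarre and Lambert conjectured that, for $1\ll r\ll n$, it has $\Theta(r)$ connected components and clique number $\Theta(n/r)$. We settle both conjectures. The first is true: the number of components is asymptotic to $c_\star r$ for a constant $c_\star\in(1,1.42)$, and its fluctuations are Gaussian of order $\sqrt r$. The second is false unless $r=\Theta(n/\log n)$. We obtain the first-order asymptotics of the clique number in every regime where it diverges. For $1\le r\ll n/\log n$, it is asymptotic to $2n/\big(r\log\frac{n}{r\log n}\big)$.
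\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we determine the asymptotic behavior of the number of connected components and of the clique number of the split-and-drift random graph. This graph was introduced by Bienvenu, Débarre and Lambert~\cite{BDL} as a null model for speciation. We first recall why these two invariants matter and what was known about them.

\subsection{Context and earlier work}

The vertices of the graph stand for populations, and an edge means that two populations can interbreed. Connected components then give the coarsest reasonable notion of species, and cliques the finest.

Write $\CC_n$ for the number of components and $\kappa_n$ for the clique number. In the \emph{intermediate regime}, where the parameter $r_n$ defined below satisfies $r_n\to\infty$ and $r_n=o(n)$, Theorem~5.1 of~\cite{BDL} states that
\[
 \tfrac12 r_n+o_p(r_n)\le \CC_n\le 2r_n\log n+o_p(r_n\log n).
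\]
Corollary~3.8 of~\cite{BDL} gives $\kappa_n\le (n/r_n)\log r_n$ with probability tending to one, and $\kappa_n=O_p(n/r_n)$ if $r_n=O(n/\log n)$. The authors conjectured that $\CC_n=\Theta(r_n)$ (Conjecture~5.4) and that $\kappa_n=\Theta(n/r_n)$ (Conjecture~3.9). We know of no later progress on either question.

Degrees, clique counts and local limits have been studied in growing duplication models~\cite{HP,DMMT}, whose dynamics is different. Closer in spirit to our result on cliques is the work of Bassino et al.~\cite{BBD} on random cographs. There, cliques of linear size are absent although their expected number is large. The same phenomenon occurs here.

\subsection{Formal description of the model}

To \emph{duplicate} a vertex $v$ is to create a vertex adjacent to $v$ and to every neighbor of $v$. Consider the Markov chain on graphs with vertex set $\{1,\dots,n\}$ that has two kinds of transitions:
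\begin{enumerate}
\item for each ordered pair $(i,j)$ of distinct vertices, $j$ is replaced by a duplicate of $i$ at rate $1/2$;
\item each edge is removed at rate $r>0$.
\end{enumerate}
The random graph $G_{n,r}$ is distributed according to the stationary law of this chain. We let $r=r_n$ depend on $n$, and usually drop the index.

\subsection{Notation}

For a graph $H$, we write $|H|$ for its number of vertices, $\CC(H)$ for its number of components, $d_v$ for the degree of $v$ and $H[v]$ for the component of $v$. The graph $H^v$ is obtained by duplicating $v$, and $\nabla_ef(H)=f(H-e)-f(H)$. A clique is a nonempty complete subgraph, not necessarily maximal, and $K_m$ is the complete graph of order $m$.

The letters $c$ and $C$ denote positive constants that may change from line to line. We write a.a.s.\ for ``with probability tending to one'', and $X_n\sim_p u_n$ when $X_n/u_n\to1$ in probability.

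\subsection{Statement of results}

Our first theorem proves Conjecture~5.4 of~\cite{BDL} in a sharp form. It is established in Sections~\ref{sec:bridges} and~\ref{sec:cc}.

\begin{theorem}[connected components]\label{thm:cc}
There are functions $\phi,\sigma\colon(0,\infty]\to(0,\infty)$ such that, if $r_n\to\infty$ and $n/r_n\to x\in(0,\infty]$, then
\[
 \frac{\CC_n}{r_n}\xrightarrow{\;L^1\;}\phi(x)
 \qquad\text{and}\qquad
 \frac{\CC_n-\E\,\CC_n}{\sqrt{r_n}}\xrightarrow{\;\mathcal D\;}\mathcal N\big(0,\sigma(x)^2\big).
\]
In particular, $\CC_n\sim_p c_\star r_n$ throughout the intermediate regime, where $c_\star=\phi(\infty)$. Moreover,
\[
 1<c_\star\le\tfrac25(\pi+2\log2-1)=1.411\ldots
\]
\end{theorem}

We also show that $G_{n,r_n}$ is a.a.s.\ connected if and only if $r_n\to0$. Our second theorem is proved in Section~\ref{sec:clique}.

\begin{theorem}[clique number]\label{thm:clique}
Let $(r_n)$ be a positive sequence and let $\theta_n=\dfrac{n}{(1+r_n)\log n}$.
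\begin{enumerate}
\item[(i)] If $\theta_n\to\infty$, then $\kappa_n\sim_p\dfrac{n}{1+\frac12r_n\log\theta_n}$.
\item[(ii)] If $\theta_n\to\theta\in(0,\infty)$, then $\kappa_n\sim_p\psi(\theta)\log n$. The constant $\psi(\theta)$ depends only on $\theta$, and is bounded away from $0$ and $\infty$ on compact subsets of $(0,\infty)$.
\item[(iii)] If $\theta_n\to0$ and $\log(1/\theta_n)=o(\log n)$, then $\kappa_n\sim_p\dfrac{\log n}{\log(1/\theta_n)}$.
\end{enumerate}
\end{theorem}

In the remaining case $\theta_n\le n^{-\eps}$, the clique number is a.a.s.\ bounded, by~\eqref{eq:cliques} below. In the intermediate regime, $\kappa_n/(n/r_n)$ tends to $0$ in case (i) and to $\infty$ in case (iii). Hence \emph{Conjecture~3.9 of~\cite{BDL} holds if and only if $r_n=\Theta(n/\log n)$}. We do not obtain closed forms for $c_\star$, $\sigma$ or $\psi$.

\begin{remark}
If $r_n\log n\to b$, then (i) gives $\kappa_n/n\to2/(2+b)$. This conflicts with Theorem~3.10(ii) of~\cite{BDL}, according to which a fixed vertex a.a.s.\ has degree $n-1$ whenever $r_n\to0$. The hypothesis there should read $r_n=o(1/\log n)$. Indeed, the exact probability $\Gamma(2+2r_n)\Gamma(n+1)/\Gamma(n+1+2r_n)$ found in its proof is asymptotic to $n^{-2r_n}$.
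\end{remark}

\section{Coalescent constructions of $G_{n,r}$}

In this section, we collect what we need from~\cite{BDL} and fix some vocabulary.

\subsection{Backward construction}

Run a Kingman coalescent on $\{1,\dots,n\}$, in which each pair of lineages merges at rate $1$, and mark each pair of distinct lineages at rate $r$. Join $i$ and $j$ if the pair formed by their lineages receives no mark before they merge. The result has the law of $G_{n,r}$ \cite[Proposition~2.4]{BDL}. In particular, the model is \emph{consistent}: any $k$ fixed vertices of $G_{n,r}$ induce a copy of $G_{k,r}$.

\begin{quoted}[{\cite[Proposition~3.7, Corollary~3.6, Theorem~4.1]{BDL}}]
Let $D_k$ be the degree of a fixed vertex of $G_{k,r}$, and let $|E_k|$ be the number of edges. Then
\begin{gather}
 \E[\text{number of cliques of order }j]=\tbinom kj(1+r)^{1-j},\label{eq:cliques}\\
 \Var|E_k|=\frac{rk(k-1)(k^2+2r^2+2kr+k+5r+3)}{2(1+r)^2(3+r)(3+2r)},\label{eq:var}\\
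 z_k:=\Pp(D_k=0)=\frac{2r(2r+1)}{(k+2r)(k+2r-1)},\qquad
 p_k:=\frac{\Pp(D_k=1)}{k-1}=z_{k-1}-z_k.\label{eq:deg}
\end{gather}
\end{quoted}

\subsection{Forward construction}

Start from $G_1=K_1$. For $k\ge2$, \emph{stage $k$} begins with the duplication of a uniform vertex of $G_{k-1}$ and lasts an exponential time with parameter $\binom k2$. During the stage, each pair of vertices is \emph{cut} at rate $r$; a cut removes the corresponding edge if it is present. Let $G_k$ be the graph at the end of stage $k$. After a uniform relabeling, $G_k$ has the law of $G_{k,r}$ \cite[Proposition~2.6]{BDL}. We set $\CC_k=\CC(G_k)$, which is nondecreasing in $k$.

The length of a stage is exponential and independent of the cuts. Therefore, for any function $f$,
\begin{equation}\label{eq:stage}
 \E[\text{increase of $f$ due to the cuts of stage }k]=\frac{r}{\binom k2}\,\E\sum_{e\in G_k}\nabla_ef(G_k).
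\end{equation}

The \emph{descendants} of a vertex considered at a given time are the vertex itself and all vertices that arise from it through later duplications. They form its \emph{family}. Suppose that a set of vertices induces $H$ at some point of stage $k$. We write $H_{k\to j}$ for the graph induced by its descendants at the end of stage $j\ge k$. The law of this graph depends only on $H,k,j$ and $r$, and~\eqref{eq:stage} applies to it as well.

The descendants of an edge $uv$ are the edges between the families of $u$ and $v$. Removing $uv$ removes exactly these edges from the later graphs. An edge present during stage $k$ has on average $\mu_k\cdots\mu_{j-1}$ descendants at the start of stage $j$, where
\begin{equation}\label{eq:mu}
 \mu_i=\frac{1+2/i}{1+r/\binom i2}=1-\frac{2(r+1-i)}{i(i-1)+2r}.
\end{equation}
Note that $\mu_i\le1$ for $i\le r+1$.

\section{The expected number of connected components}\label{sec:bridges}

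A component is created exactly when a bridge is cut. In this section, we estimate the probability that a pair is a bridge.

\begin{proposition}\label{prop:mean}
For all $r>0$ and $1\le k\le n$,
\[
 r(z_k-z_n)\le\E[\CC_n-\CC_k]\le4r(z_k-z_n).
\]
\end{proposition}

\begin{proof}
Let $b_k$ be the probability that $\{1,2\}$ is a bridge of $G_{k,r}$, and $q_k$ the probability that it is an edge lying in no triangle. By~\eqref{eq:stage}, $\E[\CC_k-\CC_{k-1}]=rb_k$. Since $p_k$ is the probability that $2$ is the only neighbor of $1$, we have $p_k\le b_k\le q_k$. By~\eqref{eq:deg}, it suffices to prove that
\begin{equation}\label{eq:q}
 q_k\le4p_k.
\end{equation}

Put $j=k-2$ and consider the first event of the backward construction. The conditional probability of the event defining $q_k$ is:
\begin{itemize}
\item $z_{k-1}$ if $1$ and $2$ merge;
\item $0$ if $\{1,2\}$ is marked, or if $1$ or $2$ merges with one of the $j$ other lineages;
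\item $q_{k-1}$ if two other lineages merge;
\item $q_{k-1}$, by consistency, if $\{1,w\}$ or $\{2,w\}$ is marked for some $w\ge3$.
\end{itemize}
The other marks are irrelevant. Hence, for $k\ge3$,
\begin{equation}\label{eq:rec}
 \Big(\tbinom k2+r+2rj\Big)q_k=\Big(\tbinom j2+2rj\Big)q_{k-1}+z_{k-1}.
\end{equation}
We have $q_2=p_2$ and $q_3=r/(1+r)^2\le\frac32p_3$. For $k\ge4$, let $s=j+2r\ge2$. Then $p_k=2z_{k-1}/(s+2)$ and $p_{k-1}=2z_{k-1}/(s-1)$, so
\[
 \Big(\tbinom k2+r+2rj\Big)p_k-\Big(\tbinom j2+2rj\Big)p_{k-1}
 =z_{k-1}\Big(1-\frac{6rj}{(s+2)(s-1)}\Big)\ge\frac{z_{k-1}}4,
\]
because $(s+2)(s-1)\ge s^2\ge8rj$. Comparing with~\eqref{eq:rec} gives~\eqref{eq:q} by induction.
\end{proof}

\begin{remark}
Since $z_1=1$, we get $\E\,\CC_n\le1+4r$. As $\CC_n\ge\CC_2$, the probability that $G_{n,r}$ is connected lies between $1-4r$ and $1/(1+r)$ for every $n\ge2$.
\end{remark}

\section{Limit theorems for the number of connected components}\label{sec:cc}

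The aim of this section is to prove Theorem~\ref{thm:cc}. Throughout, $r\ge10$ and $R=\lceil r\rceil$.

\subsection{Ideas of the proof}

Almost all components are created during the stages $k=\Theta(r)$. At such a stage, the components have bounded size and evolve almost independently, which gives the law of large numbers. For the fluctuations, we use the Doob martingale of $\CC_n$. It is a sum over the current components, so its quadratic variation also obeys a law of large numbers. The main task is to show that late stages contribute little to it.

\subsection{Preliminary lemmas}

The proof of the first lemma is given in Appendix~\ref{app:size}.

\begin{lemma}\label{lem:size}
Let $S_k$ be the order of the component of a uniform vertex of $G_k$. For every integer $p\ge1$, $\E S_k^p\le C_p(1+k/r)^p$.
\end{lemma}

For $2\le k\le n$ and $|H|\le k$, define
\[
 h_k(H)=\E\,\CC(H_{k\to n}),\qquad g_k(H)=h_k(H)-\CC(H)\ge0.
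\]
Both functions are additive over the components of $H$.

\begin{lemma}\label{lem:grad}
The following bounds hold with an absolute constant $C$. In (iii), we assume $|H|<k$.
\begin{enumerate}
\item[(i)] $0\le\nabla_eh_k(H)\le C$. If $k\ge r$ and $e$ lies in a triangle, then $\nabla_eh_k(H)\le Cr/k$.
\item[(ii)] If $k\ge r$, then $g_k(H)\le C|H|r/k$.
\item[(iii)] $|h_k(H^v)-h_k(H)-h_k(K_1)|\le C(1+d_v)$. If $k\ge r$, then
\[
 -g_k(H[v])\le h_k(H^v)-h_k(H)\le Cr/k.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Assume first that $k\ge r$. We use the function $\Psi(F)=\sum_v1/(1+d_v)$ of Caro and Wei (see~\cite{AS}), which satisfies $\Psi\ge\CC$. For every graph $F$,
\[
 \sum_u\big(\Psi(F^u)-\Psi(F)\big)
 =\sum_w(d_w+1)\Big(\frac1{d_w+2}-\frac1{d_w+1}\Big)+\sum_u\frac1{d_u+2}=0,
\]
and $\sum_e\nabla_e\Psi(F)=\sum_{v:\,d_v\ge1}1/(1+d_v)\le\Psi(F)$. Let $F_v$ be the graph induced by the family of $v$ at the end of stage $n$. By~\eqref{eq:stage},
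\[
 \E\,\CC(F_v)\le\E\,\Psi(F_v)\le\prod_{j\ge k}\Big(1-r\big/\tbinom j2\Big)^{-1}\le1+Cr/k.
\]
Also, a given pair of vertices is cut during stages $k,\dots,n$ with probability at most $\sum_{j\ge k}r/\binom j2\le Cr/k$.

Removing $e=uv$ only removes edges between $F_u$ and $F_v$. This adds at most $\CC(F_u)+\CC(F_v)-1$ components. The bound decreases by one if $u$ and $v$ have a common neighbor $w$ and neither $uw$ nor $vw$ is ever cut. This proves (i) for $k\ge r$. For $k<r$, remove the descendants of $e$ one at a time, at the start of stage $R$ or at the end of stage $n$ if that comes first. Their expected number is at most $1$ by~\eqref{eq:mu}, so (i) follows.

For (ii), fix a spanning forest of $H$. The number of new components is at most $\sum_v(\CC(F_v)-1)$ plus the number of edges of this forest that are cut.

The first bound in (iii) follows from (i), by removing the $1+d_v$ edges at the duplicate $v'$. Adding the family of $v'$ to the final graph adds at most $\CC(F_{v'})-1+\ind\{vv'\text{ is cut}\}$ components, which gives the upper bound. The lower bound follows from additivity and $h_k(H[v]^v)\ge1$.
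\end{proof}

\subsection{The law of large numbers}

Consider the graph-valued chain, indexed by $z>0$, in which each vertex duplicates at rate $1/z$ and each edge is removed at rate $2/z^2$. Let $\mathcal G_{y,x}(H)$ be its state at $x$ when it starts from $H$ at $y$. Distinct components evolve independently in this chain.

In a stage $i\sim zr$, a given vertex is duplicated with probability $1/i$, and a given pair is cut with probability $(2+o(1))/(z^2r)$. Two such events occur together with probability $O(r^{-2})$. Hence, for fixed $H$,
\begin{equation}\label{eq:conv}
 H_{k\to j}\xrightarrow{\;\mathcal D\;}\mathcal G_{y,x}(H)
 \quad\text{if } r\to\infty,\ k/r\to y>0,\ j/r\to x<\infty.
\end{equation}
Moreover, $|H_{k\to j}|$ counts the balls of one color in a Pólya urn, so it stays bounded in every $L^p$.

\begin{lemma}\label{lem:lln}
Let $f$ be a graph invariant that is additive over components and such that $\nabla_ef$ is bounded. If $r\to\infty$ and $k/r\to y\in(0,\infty)$, then
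\[
 \frac{f(G_k)}r\xrightarrow{\;L^1\;}\lim_{\delta\to0}\delta\,\E f\big(\mathcal G_{\delta,y}(K_1)\big).
\]
\end{lemma}

\begin{proof}
Let $j=\lfloor\delta r\rfloor$. Let $G_k'$ be the graph obtained if all edges are deleted at the start of stage $j$. On average at most $\delta^2r+1$ edges are deleted, and by~\eqref{eq:mu} each has on average at most $C_y$ descendants in $G_k$. So $\E|f(G_k)-f(G_k')|\le C_{f,y}(\delta^2r+1)$.

Now $f(G_k')$ is a sum of $j$ exchangeable terms, one for each family. Apply~\eqref{eq:conv} to two isolated vertices, and note that $|f(F)|\le C_f|F|^2$. We see that the mean of a term converges to $\E f(\mathcal G_{\delta,y}(K_1))$, that its variance is bounded, and that the covariance of two terms tends to $0$. Thus $f(G'_k)/r\to\delta\,\E f(\mathcal G_{\delta,y}(K_1))$ in $L^2$. Comparing two values of $\delta$ shows that these limits satisfy the Cauchy criterion as $\delta\to0$, and the lemma follows.
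\end{proof}

For $x<\infty$, taking $f=\CC$ gives the first convergence of Theorem~\ref{thm:cc}, with
\[
 \phi(x)=\lim_{\delta\to0}\delta\,\E\,\CC\big(\mathcal G_{\delta,x}(K_1)\big).
\]
Since $z_k\to4/(x+2)^2$ when $k/r\to x$, Proposition~\ref{prop:mean} shows that $\phi$ is positive, increasing and at most $4$. Let $c_\star=\phi(\infty)$ be its limit. The same proposition gives
\begin{equation}\label{eq:tail}
 \E[\CC_n-\CC_k]\le Cr(r/k)^2\qquad(k\le n).
\end{equation}
Taking $k=\lfloor Ar\rfloor$ with $A$ large settles the case $x=\infty$.

From $\CC_k\ge k-|E_k|$ we get $\phi(1/2)\ge3/8$, and Proposition~\ref{prop:mean} gives $c_\star-\phi(1/2)\ge16/25$. Hence $c_\star\ge1.015$. The upper bound on $c_\star$ is a calculation, carried out in Appendix~\ref{app:const}.

\subsection{The central limit theorem}

By~\eqref{eq:tail}, replacing $n$ by $\min(n,\lfloor r^{3/2}\rfloor)$ changes $\CC_n$ by $O(1)$ in $L^1$. We may therefore assume that $n\le r^{3/2}$.

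Consider the jump chain of the forward construction. At each step, a uniform pair is cut with probability $r/(1+r)$, and otherwise the stage ends. Along this chain, the value of $h_k(H)$ at the current stage $k$ and the current graph $H$ is a martingale with terminal value $\CC_n$. We start it at the beginning of stage $k_1=\lceil\sqrt r\rceil$. The graph then has $O(1)$ edges on average. By Lemma~\ref{lem:grad}(i), the initial value is therefore within $O(1)$ of $k_1h_{k_1}(K_1)$ in $L^1$, and hence within $O(1)$ of its mean $\E\,\CC_n$.

For $|H|=k$, set
\[
 \beta=\frac r{\binom k2}\sum_e\nabla_eh_k(H),\qquad
 W=\frac r{\binom k2}\sum_e\big(\nabla_eh_k(H)\big)^2,\qquad
 \alpha_v=h_{k+1}(H^v)-h_{k+1}(H),
\]
with $\alpha_v=0$ if $k=n$. Let $\bar\alpha$ be the average of the $\alpha_v$. By the martingale property, the increment at the end of the stage is $\alpha_v-\bar\alpha-\beta$, where $v$ is the duplicated vertex. The conditional variance of a step is thus $V_k(H)/(1+r)$, where
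\[
 V_k(H)=W+\beta^2+\frac1k\sum_v(\alpha_v-\bar\alpha)^2.
\]
The expected number of steps of stage $k$ taken from $H$ is $(1+r)\Pp(G_k=H)$. From now on, these quantities are evaluated at $H=G_k$.

\paragraph{Step 1: domination.} We claim that
\begin{equation}\label{eq:dom}
 \E V_k\le C(1+k/r)^{-4/3}\qquad(k_1\le k\le n).
\end{equation}
Let $X=r|E_k|/\binom k2$, so that $\E X\le1$. By~\eqref{eq:var} and $\sqrt r\le k\le r^{3/2}$,
\[
 \Var X\le C\frac{(k+r)^2}{k^2r}\le C(1+k/r)^{-2}.
\]
Lemma~\ref{lem:grad}(i) gives $W\le CX$. For $k\ge r$, together with~\eqref{eq:q}, it also gives $\E W\le Crq_k+C(r/k)^2\le C(r/k)^2$. By the Cauchy--Schwarz inequality,
\[
 \beta^2\le XW\le2W+CX^2\ind\{X>2\}\le2W+C(X-\E X)^2.
\]
Hence $\E[W+\beta^2]\le C(1+k/r)^{-2}$.

For $k<r$, the last term of $V_k$ has bounded mean, by Lemmas~\ref{lem:grad}(iii) and~\ref{lem:size}. For $r\le k<n$, let $U$ be the vertex of $G_k$ that is duplicated next, and put
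\[
 g=g_{k+1}(G_k[U]),\qquad s=|G_k[U]|\,r/k.
\]
Then $\E\alpha_U^2\le C(r/k)^2+\E g^2$ and $g\le Cs$ by Lemma~\ref{lem:grad}, and $s$ has bounded moments by Lemma~\ref{lem:size}. Using additivity, then Lemma~\ref{lem:grad}(iii), then~\eqref{eq:tail} and $k\le r^{3/2}$, we find
\[
 r\,\E[g/s]=\E g_{k+1}(G_k)\le\E g_{k+1}(G_k^U)+\E g\le\E[\CC_n-\CC_k]+C\le Cr(r/k)^2.
\]
Hölder's inequality now yields
\[
 \E g^2\le C\,\E\big[(g/s)^{2/3}s^2\big]\le C\,\E[g/s]^{2/3}\,\E[s^6]^{1/3}\le C(r/k)^{4/3},
\]
which proves~\eqref{eq:dom}.

\paragraph{Step 2: convergence.} Let $k/r\to y\in(0,x)$. We show that $V_k$ converges in $L^1$ to a constant $v_x(y)>0$.

Fix a connected graph $H$. The chain $\mathcal G$ goes from $K_1$ to $H$ with positive probability on any interval, and $G_{\lfloor k/2\rfloor}$ has on average $\Theta(r)$ isolated vertices. So the expected number of components isomorphic to $H$, at the start or at the end of stage $k$, is at least $c_{H,y}r$.

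If $x<\infty$, then $h_k(H)$ converges by~\eqref{eq:conv}. If $x=\infty$, apply~\eqref{eq:tail} at stage $j=\lfloor Ar\rfloor$ and keep only the contribution of the components isomorphic to $H$. This gives
\[
 0\le h_k(H)-\E\,\CC(H_{k\to j})\le C_{H,y}/A^2,
\]
so $h_k(H)$ converges in this case too. The limit depends only on $H$, $y$ and $x$.

Each of $\sum_e\nabla_eh_k$, $\sum_e(\nabla_eh_k)^2$, $\sum_v\alpha_v$ and $\sum_v\alpha_v^2$ is a sum over the components of $G_k$. The term of a component $H$ converges for each isomorphism type and is at most $C_y|H|^3$ in absolute value. By Lemma~\ref{lem:lln}, the number of components of each type, divided by $r$, converges in $L^1$. By Lemma~\ref{lem:size}, large components contribute negligibly. So $V_k$ converges in probability to a constant $v_x(y)$. It is bounded in $L^2$ by Lemmas~\ref{lem:size} and~\ref{lem:grad}, so it converges in $L^1$.

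Finally, $\nabla_eh_k(K_2)$ is at least the probability that $e$ is never cut, which is at least $e^{-2r/(k-1)}$. Components isomorphic to $K_2$ have positive density, so $v_x(y)>0$.

\paragraph{Step 3: end of the proof.} Set $\sigma(x)^2=\int_0^xv_x(y)\,dy$. By Steps 1 and 2 and dominated convergence,
\[
 \sigma(x)^2\in(0,\infty),\qquad
 \frac1r\sum_k\E V_k\to\sigma(x)^2,\qquad
 \sum_k\E|V_k-\E V_k|=o(r).
\]
Let $(1+r)\xi_k$ be the number of steps in stage $k$. The $\xi_k$ are independent, with mean $1$ and variance at most $1$. The sum of the conditional variances is within $\sum_k\E|V_k-\E V_k|$ of $\sum_k\xi_k\E V_k$ in $L^1$, and the latter sum has variance $O(r)$. So the sum of the conditional variances, divided by $r$, converges in probability to $\sigma(x)^2$.

Consider next the expected sum of the squares of those increments of stage $k$ that exceed $\eps\sqrt r$ in absolute value. It is at most $\E V_k$. It tends to $0$ when $k/r\to y$, because the increments due to cuts are bounded and the last increment is bounded in $L^4$. By dominated convergence, its sum over $k$ is $o(r)$. This is the Lindeberg condition. The martingale central limit theorem \cite[Corollary~3.1]{HH}, applied after truncating the almost surely finite number of steps at a large deterministic value, completes the proof of Theorem~\ref{thm:cc}.\qed

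\section{The clique number}\label{sec:clique}

In this section, we prove Theorem~\ref{thm:clique}.

\subsection{Ideas of the proof}

We begin with a heuristic. Suppose that a clique contains a fraction $y$ of the $k$ vertices. It receives about $ry^2$ cuts per stage, and each cut forces us to give up one of two families. Their final sizes are roughly independent exponential variables, so the smaller one has half the mean size. This suggests $dy=-\frac12ry^2\,dk/k$, that is,
\[
 d(1/y)=\tfrac r2\,d\log k,
\]
which explains (i). To make this uniform over all cliques, we count the descendants of a clique after a short delay. The deviation probabilities are then small enough for a union bound. In (ii) and (iii), the largest clique comes instead from a single exceptional family.

\subsection{The Yule clock}\label{sec:yule}

Choose $k_0\le n$ with $k_0\to\infty$, and put
\[
 L=\log(n/k_0),\qquad\zeta=k_0^{-1/3},\qquad I=[L-\zeta,L+\zeta],\qquad a_\pm=(1\pm\zeta)r/k_0.
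\]
Let time $0$ be the start of stage $k_0$, and multiply all rates of stage $k$ by $2/(k-1)$. The number of vertices $Z(t)$ is then a Yule process with rate $1$, and each pair is cut at rate $2r/(Z(t)-1)$. By Doob's inequality, the event
\[
 \mathcal E=\Big\{\sup_{t\ge0}\big|Z(t)/(k_0e^t)-1\big|\le\zeta/3\Big\}
\]
holds a.a.s. On $\mathcal E$, stage $n$ ends during $I$, and the cut rate lies between $2a_-e^{-t}$ and $2a_+e^{-t}$.

By thinning common Poisson processes, we define \emph{lower cuts} and \emph{upper cuts} with these two deterministic rates. On $\mathcal E$, every lower cut is a cut, and every cut is an upper cut. We will use the following fact several times.
\begin{itemize}
\item[(P)] Suppose that $m$ vertices form a clique at a stopping time in $I$, and that $m\zeta r/n\to0$. Then $(1-o_p(1))m$ of them form a clique until the end of $I$.
\end{itemize}
Indeed, the expected number of upper cuts among them during $I$ is $O(m^2\zeta r/n)=o(m)$, and we discard one endpoint of each.

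\subsection{Preliminary lemmas}

Start from $K_m$ at time $0$ and let each vertex duplicate at rate $1$. Cut each pair at rate $2ae^{-t}$ for $t\le T$, and stop cutting afterwards. For $T'\ge T$, let $\Omega(m,a,T,T')$ be the clique number at time $T'$. We omit $T'$ when it equals $T$. This variable is stochastically increasing in $m$ and decreasing in $a$.

For a cut $\chi$, let $A_\chi$ and $B_\chi$ be the sets of descendants at time $T'$ of its two endpoints. A set is a clique at time $T'$ if and only if, for every $\chi$, it misses $A_\chi$ or $B_\chi$.

\begin{lemma}\label{lem:key}
Let $\Omega=\Omega(m,a,T,T')$. Then
\[
 1-\tfrac12a(m+1)(T+1)\le\frac{\E\Omega}{me^{T'}}\le1-\tfrac12a(m-1)T+12(amT)^2.
\]
Moreover, there is an absolute constant $c_0>0$ such that, for $0<\delta\le1$,
\[
 \Pp\big(|\Omega-\E\Omega|>\delta me^{T'}\big)\le2e^{-c_0\delta^2m}.
\]
\end{lemma}

\begin{proof}
Let $Y(t)$ be the number of vertices at time $t$. Let $\Sigma=\sum_\chi\min(|A_\chi|,|B_\chi|)$, and let $N_w$ be the number of cuts $\chi$ with $w\in A_\chi\cup B_\chi$. Then
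\[
 Y(T')-\Sigma\le\Omega\le Y(T')-\Sigma+\sum_w\tbinom{N_w}2.
\]
For the lower bound, discard the smaller side of each cut. For the upper bound, choose for each cut a side missed by a largest clique, and apply Bonferroni's inequality to the union of these sides.

The minimum of two independent geometric variables with mean $e^s$ has mean $e^s/(2-e^{-s})$. Hence
\[
 \E\Sigma=\int_0^Tae^{-t}\,\E\big[Y(t)(Y(t)-1)\big]\,\frac{e^{T'-t}}{2-e^{-(T'-t)}}\,dt.
\]
The expectation in the integral lies between $m(m-1)e^{2t}$ and $m(m+1)e^{2t}$, and $\int_0^Tds/(2-e^{-s})\le(T+1)/2$. So
\[
 \tfrac12a(m-1)T\le\frac{\E\Sigma}{me^{T'}}\le\tfrac12a(m+1)(T+1).
\]
Given the genealogy, $N_w$ is Poisson with mean at most $\nu=\int_0^T2ae^{-t}Y(t)\,dt$. Since $\E Y(t)^3\le6m^3e^{3t}$, the inequalities of Hölder and Minkowski give
\[
 \E\sum_w\tbinom{N_w}2\le\tfrac12\E[Y(T')\nu^2]\le12(amT)^2me^{T'}.
\]
This proves the first assertion.

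For the second, we use vertex exposure, as in Shamir and Spencer~\cite{SS}. Let $\mathcal F_i$ be generated by the first $i$ families and the cuts between their members. Let $Y_i$ be the final size of family $i$, and $\Omega_i$ the clique number once this family is deleted. Then $0\le\Omega-\Omega_i\le Y_i$ and $\E[\Omega_i\mid\mathcal F_i]=\E[\Omega_i\mid\mathcal F_{i-1}]$. So $M_i=e^{-T'}(\E[\Omega\mid\mathcal F_i]-\E[\Omega\mid\mathcal F_{i-1}])$ satisfies $|M_i|\le\max(Y_ie^{-T'},1)$.

The variable $Y_i$ is independent of $\mathcal F_{i-1}$, and $\Pp(Y_ie^{-T'}>u)\le e^{1-u}$. Therefore $\E[e^{\lambda M_i}\mid\mathcal F_{i-1}]\le e^{C\lambda^2}$ for $|\lambda|\le1/2$, and Chernoff's bound concludes the proof.
\end{proof}

\begin{lemma}\label{lem:seed}
If $0<\delta\le1$ and $aj\delta\le3$, then $\Pp(\Omega(1,a,\delta)\ge j)\ge(e^{-4}\delta)^j$.
\end{lemma}

\begin{proof}
There are at least $j$ vertices at time $\delta$ with probability $(1-e^{-\delta})^{j-1}\ge(\delta/2)^j$. Given the genealogy, no pair among the first $j$ vertices is cut with probability at least $e^{-aj^2\delta}\ge e^{-3j}$. These vertices then form a clique.
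\end{proof}

The next lemma adapts the combinatorial interpolation method of Bayati, Gamarnik and Tetali~\cite{BGT}, which in turn builds on the work of Guerra and Toninelli on spin glasses.

\begin{lemma}\label{lem:interp}
For all integers $j,J,m\ge1$ and all $0<\eps<1$,
\[
 \Pp\Big(\Omega\big(Jj,\tfrac a{(1+\eps)J},T\big)\ge Jm\Big)\ge\Big(e^{-a/\eps}\,\Pp\big(\Omega(j,a,T)\ge m\big)\Big)^J.
\]
\end{lemma}

\begin{proof}
Split the initial vertices into $J$ blocks of size $j$, assign every descendant to the block of its ancestor, and condition on the genealogy. For $s\in[0,1]$, cut every pair at rate $2sae^{-t}/((1+\eps)J)$. In addition, cut every pair within a block at rate $2(1-s)ae^{-t}$. Let $\mathcal A$ be the event that there is a clique of order $Jm$ at time $T$, and let $P(s)$ be its conditional probability.

On $\mathcal A$, call a vertex present at time $t$ \emph{essential} if every clique of order $Jm$ at time $T$ contains one of its descendants. Let $f_b(t)$ be the number of essential vertices in block $b$, and $f=\sum_bf_b$. An extra cut at time $t$ destroys $\mathcal A$ if and only if both its endpoints are essential. The Margulis--Russo formula for Poisson processes \cite[Chapter~19]{LP} therefore gives
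\[
 P'(s)=\E\bigg[\ind_{\mathcal A}\int_0^Tae^{-t}\Big(\sum_bf_b(f_b-1)-\frac{f(f-1)}{(1+\eps)J}\Big)dt\bigg].
\]
Now $f^2\le J\sum_bf_b^2$ and $f_b^2/(1+\eps)\le f_b(f_b-1)+1/\eps$. So $P'\ge-(Ja/\eps)P$, and $P(1)\ge e^{-Ja/\eps}P(0)$.

It remains to average over the genealogy. When $s=0$, the blocks are independent and completely joined to each other, so the clique number is a sum of $J$ independent copies of $\Omega(j,a,T)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:clique}(i)}

Fix a small $\eta>0$. It suffices to show that a.a.s.\ $\kappa_n=(1+O(\eta))\,n/(1+rL/2)$, for choices of $k_0$ such that $L\sim\log\theta_n$.

\subsubsection{Upper bound}

Take $k_0=\lceil(1+r)\log n\rceil+1$ and put $\ell=k_0/(1+r)\ge\log n$. By~\eqref{eq:cliques}, the expected number of cliques of $G_k$ is at most $(1+r)e^{k/(1+r)}$. By Markov's inequality, a.a.s.\ $G_k$ has at most $e^{5k/(1+r)}$ cliques for every $k_0-1\le k\le n$. A duplication at most triples the number of cliques, and a cut cannot increase it. So a.a.s.,
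\begin{equation}\label{eq:entropy}
 \text{at every time $t\le L-\zeta$ there are at most }\exp(6\ell e^t)\text{ cliques.}
\end{equation}

Let $\gamma=\eta/2-14\eta^2$ and $B=7/(c_0\eta^4)$. Starting from $t_0=0$, define
\begin{gather*}
 y_i=(1+\eta)(1-\gamma)^i,\qquad T_i=\frac\eta{ry_i},\qquad\Delta_i=\log^+\frac B{(1+r)y_i},\\
 u_i=t_i+\Delta_i,\qquad t_{i+1}=u_i+T_i,\qquad m_i=\lceil y_ik_0e^{u_i}\rceil.
\end{gather*}
The delay $\Delta_i$ ensures that $m_i\ge B\ell e^{t_i}$. Let $i^*$ be the largest $i$ with $u_i\le L-\zeta$. Since $T_i\le L$ for $i<i^*$, we have $(1+r)y_i\ge\eta/(4L)$ for all $i\le i^*+1$. Consequently,
\begin{equation}\label{eq:delay}
 i^*=O(\log n)\qquad\text{and}\qquad\sum_{i\le i^*+1}\Delta_i=O(\log^2L)=o(L).
\end{equation}

We claim that a.a.s., for every $i\le i^*$,
\begin{equation}\label{eq:induct}
 \text{every clique present at time $t_i$ has at most $m_i$ descendants at time $u_i$.}
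\end{equation}
This holds for $i=0$ on $\mathcal E$. Let $i<i^*$, condition on the past at time $u_i$, and assume~\eqref{eq:induct} for $i$.

Let $A$ be the set of descendants at time $u_i$ of a clique present at time $t_i$. Put the complete graph on $A$ and let it follow the duplications until time $u_{i+1}$. Apply only the lower cuts that occur in $[u_i,t_{i+1}]$. The resulting clique number $\Omega_A$ is stochastically dominated by
\[
 \Omega(m_i,a,T_i,u_{i+1}-u_i),\qquad a=a_-e^{-u_i}.
\]
Here $am_iT_i=\eta+o(1)$ uniformly in $i$. By Lemma~\ref{lem:key} with $\delta=\eta^2$,
\[
 \Omega_A\le\big(1-\eta/2+13\eta^2+o(1)\big)y_ik_0e^{u_{i+1}}\le m_{i+1},
\]
except with probability $2\exp(-7\ell e^{t_i})$. If~\eqref{eq:entropy} holds at time $t_i$, a union bound shows that $\Omega_A\le m_{i+1}$ for all such sets $A$, except with probability $2/n$.

Now take a clique $S$ present at time $t_{i+1}$. Its ancestors at time $t_i$ form a clique; let $A$ be the corresponding set. On $\mathcal E$, the descendants of $S$ at time $u_{i+1}$ form a clique of the auxiliary graph built on $A$. So there are at most $m_{i+1}$ of them. As there are $O(\log n)$ steps, the claim follows.

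The same union bound with $T=0$ shows that a.a.s.\ every clique present at time $t_{i^*}$ has at most $(1+\eta)y_{i^*}n$ descendants at time $L+\zeta$. Hence $\kappa_n\le(1+\eta)y_{i^*}n$. Finally,
\begin{equation}\label{eq:ode}
 \frac1{y_{i+1}}-\frac1{y_i}=\frac\gamma{(1-\gamma)\eta}\,rT_i=\big(\tfrac12+O(\eta)\big)rT_i.
\end{equation}
Since $u_{i^*+1}>L-\zeta$, estimate~\eqref{eq:delay} gives $\sum_{i\le i^*}T_i\ge(1-o(1))L$. Summing~\eqref{eq:ode}, we obtain $1/y_{i^*}\ge(1-O(\eta))(1+rL/2)$, as required.

\subsubsection{Lower bound}

We first find a clique of order $m_0\to\infty$ at a time $t_0\le1$, and put $y_0=m_0/(k_0e^{t_0})$. By passing to subsequences, it is enough to treat two cases.
\begin{itemize}
\item If $r\to0$, take $k_0=\lceil\min(r^{-1/2},\log n)\rceil$, $t_0=0$ and $m_0=k_0$. The graph is a.a.s.\ complete at time $0$, by~\eqref{eq:cliques}.
\item If $\inf r_n>0$, take $k_0$ as in the upper bound, $t_0=1$ and $m_0=\lfloor\eta^2\log k_0\rfloor$. Under the upper cuts the $k_0$ families are independent, and $k_0e^{-4m_0}\to\infty$. By Lemma~\ref{lem:seed}, a.a.s.\ one of them contains a clique of order $m_0$ at time $1$. Here $1/y_0=O(r\log n/\log k_0)=o(rL)$, because $\log n=L+\log k_0$.
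\end{itemize}
In both cases $ry_0\le\eta^2$ and $1/y_0\le1+o(rL)$.

Now let $\gamma=\eta/2+2\eta^2$, and define
\[
 y_i=y_0(1-\gamma)^i,\qquad T_i=\frac\eta{ry_i}\ge\frac1\eta,\qquad t_{i+1}=t_i+T_i,\qquad m_i=\lceil y_ik_0e^{t_i}\rceil\ge2^im_0.
\]
Let the initial clique evolve under the upper cuts; on $\mathcal E$, this produces a subgraph of the true graph. For $a=a_+e^{-t_i}$ we have $a(m_i+1)(T_i+1)\le\eta+\eta^2+o(1)$. By Lemma~\ref{lem:key} with $\delta=\eta^2$, for any given $T\le T_i$, a clique of order $m_i$ at time $t_i$ produces one of order at least $(1-\gamma)m_ie^T$ at time $t_i+T$. The failure probability is at most $2e^{-c_0\eta^4m_i}$, and the sum of these bounds is $o(1)$.

Let $i$ be the largest index with $t_i\le L-\zeta$. Taking $T=T_0,\dots,T_{i-1}$ in turn, and then $T=L-\zeta-t_i$, we a.a.s.\ obtain a clique of order $(1-\gamma-o(1))y_in$ at time $L-\zeta$. By (P), a.a.s.\ $\kappa_n\ge(1-\eta)y_in$. Identity~\eqref{eq:ode} holds here as well, and gives $1/y_i\le(1+O(\eta))(1+rL/2)$.\qed

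\subsection{Proof of Theorem~\ref{thm:clique}(iii)}

We derive two bounds that will also serve for (ii). In both cases $r=n^{1+o(1)}$. First, by~\eqref{eq:cliques},
\begin{equation}\label{eq:first}
 \Pp(\kappa_n\ge m)\le(1+r)\Big(\frac{e\theta_n\log n}m\Big)^m.
\end{equation}
Second, let $1\le m\le\log n$ and $\delta=\min(1,n/(rm))$. Then
\begin{equation}\label{eq:rare}
 n(e^{-5}\delta)^m\to\infty\quad\Longrightarrow\quad\kappa_n\ge(1-o_p(1))m.
\end{equation}
To see this, take $k_0=\lceil ne^{-\delta}\rceil$. Since $\delta=n^{-o(1)}$, we have $L-\zeta\sim\delta$, and so $a_+m(L-\zeta)\le3$ for large $n$. Apply Lemma~\ref{lem:seed} to the $k_0$ families, which are independent under the upper cuts. A.a.s.\ one of them contains a clique of order $m$ at time $L-\zeta$, and (P) gives~\eqref{eq:rare}.

Now let $m^*=\log n/\log(1/\theta_n)$, which tends to infinity. For $m=\lceil(1+\eps)m^*\rceil$, the bound~\eqref{eq:first} is $n^{-\eps+o(1)}$. For $m=\lfloor(1-\eps)m^*\rfloor$, we have $\delta\ge\theta_n$, so $n(e^{-5}\delta)^m\ge n^{\eps-o(1)}$.\qed

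\subsection{Proof of Theorem~\ref{thm:clique}(ii)}

Let $\psi(\theta)$ be the supremum of those $u$ such that $\limsup_n\Pp(\kappa_n\ge u\log n)>0$ for some sequence $(r_n)$ with $\theta_n\to\theta$. By~\eqref{eq:first} and~\eqref{eq:rare},
\[
 \tfrac16\min(1,\theta)\le\psi(\theta)\le\max(2,e^2\theta).
\]
The upper bound in (ii) holds by definition. Fix $0<u<\psi(\theta)$ and a small $\eps>0$. We must show that, along \emph{every} sequence with $\theta_n\to\theta$, a.a.s.\ $\kappa_n\ge(1-O(\eps))u\log n$.

\paragraph{Step 1: a finite building block.} We claim that there exist $T$, $j$ and $m$ such that, with $\Lambda=e^T/\theta$,
\begin{equation}\label{eq:block}
 \Lambda\ge\eps^{-2},\quad j\le\eps\Lambda,\quad m\ge(1-\eps)u\Lambda,\quad
 j^{-j}\,\Pp\big(\Omega(j,1-\eps,T)\ge m\big)\ge e^{-(1+\eps)\Lambda}.
\end{equation}
Work along a subsequence on which $\Pp(\kappa_n\ge u\log n)\ge p>0$. Take $k_0=\lceil r\rceil+1$, $T=L+\zeta$ and $m=\lceil(1-\eps/2)u\log n\rceil$. Then $\Lambda\sim\log n$ and $a_-\to1$. By (P), with probability at least $p-o(1)$ there is a clique of order $m$ at time $T$. Its ancestors at time $0$ form a clique.

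By~\eqref{eq:cliques}, the expected number of cliques of order $j$ at time $0$ is at most $2(1+r)/(j-1)!$. So a.a.s.\ none has order larger than $j_0=2\log n/\log\log n$. Using the lower cuts, we get
\[
 p-o(1)\le\sum_{j\le j_0}\frac{2(1+r)}{(j-1)!}\,\Pp\big(\Omega(j,1-\eps,T)\ge m\big).
\]
For $j\le j_0$ we have $1/(j-1)!\le n^{o(1)}j^{-j}$. Hence~\eqref{eq:block} holds for some $j\le j_0$ once $n$ is large.

\paragraph{Step 2: assembling the blocks.} Fix $T$, $j$ and $m$ as in~\eqref{eq:block}, and consider any sequence with $\theta_n\to\theta$. Put
\[
 J=\Big\lfloor\frac{(1-8\eps)\log n}\Lambda\Big\rfloor,\qquad k_0=\lceil ne^{-T-1/j}\rceil,\qquad\delta=L-\zeta-T.
\]
Then $\delta\le1$, $\delta\to1/j$ and $a_+e^{-\delta}\sim\Lambda/\log n$. So, for large $n$,
\[
 a_+Jj\delta\le3\qquad\text{and}\qquad a_+e^{-\delta}\le\frac{1-\eps}{(1+\eps)J}.
\]
Consider one family under the upper cuts. By Lemma~\ref{lem:seed}, it contains a clique of order $Jj$ at time $\delta$ with probability at least $(e^{-5}/j)^{Jj}$. Apply Lemma~\ref{lem:interp} to this clique, with $a=1-\eps$. The family then contains a clique of order $Jm$ at time $\delta+T=L-\zeta$ with probability at least
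\[
 \Big(e^{-5j-1/\eps}\,j^{-j}\,\Pp\big(\Omega(j,1-\eps,T)\ge m\big)\Big)^J\ge e^{-(1+7\eps)\Lambda J}\ge n^{-1+\eps}.
\]
There are $k_0=\Theta(n)$ independent families, so a.a.s.\ one of them does. Since $Jm\ge(1-9\eps-o(1))u\log n$, fact (P) completes the proof.\qed

\appendix

\section{Proof of Lemma~\ref{lem:size}}\label{app:size}

We first treat $k=R$. Let $64\le m\le R$ and $j=\lceil r/\sqrt m\rceil$, so that $\sqrt{r/2}\le j\le r/4$. Partition the vertices of $G_R$ into the families of the $j$ vertices of $G_j$. A component with more than $m$ vertices either contains an edge between two families or lies within one family.

By~\eqref{eq:mu}, $\mu_i\le1-r/(8j^2)$ for $j<i\le2j$, and $\mu_i\le1$ for $i<R$. Since $\E|E_j|\le r$, the expected number of edges between families is at most $2re^{-r/(8j)}\le2re^{-\sqrt m/16}$.

The family sizes form a uniform composition of $R$ into $j$ parts. So the size $Y$ of a given family satisfies
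\[
 \Pp(Y>i)\le\Big(1-\frac{j-1}{R-1}\Big)^i\le e^{-i/(2\sqrt m)}.
\]
The expected number of components of the second kind is therefore at most $(j/m)\,\E[Y\ind\{Y>m\}]\le Cre^{-\sqrt m/2}$. Summing over $m$, we get $\E\sum_H|H|^p\le C_pr$, where $H$ ranges over the components of $G_R$. This proves the lemma for $k=R$, and by consistency for $k\le R$.

For $k>R$, each component of $G_k$ lies within the set of descendants of a component $H$ of $G_R$. The size of this set follows a Pólya urn, so its $p$-th rising factorial moment is $|H|^{(p)}k^{(p)}/R^{(p)}\le C_p|H|^p(k/r)^p$. Summing over $H$ gives $k\,\E S_k^{p-1}\le C_pr(k/r)^p$, which is the claim.\qed

\section{Upper bound on $c_\star$}\label{app:const}

By~\eqref{eq:q}, $rq_k\le C(1+k/r)^{-3}$. With $j=k-2$, the recursion~\eqref{eq:rec} can be written as
\[
 \Big(\tbinom j2+2rj\Big)(q_k-q_{k-1})+(2j+1+r)q_k=z_{k-1}.
\]
So the linear interpolations of $k/r\mapsto rq_k$ are equicontinuous on compact subsets of $(0,\infty)$. Every limit point $Q$ as $r\to\infty$ is a bounded solution of
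\[
 \tfrac12x(x+4)Q'(x)+(2x+1)Q(x)=\frac4{(x+2)^2}.
\]
The homogeneous solution $x^{-1/2}(x+4)^{-7/2}$ is unbounded near $0$. The limit is therefore unique and equal to
\[
 Q(x)=x^{-1/2}(x+4)^{-7/2}\int_0^x\frac{8(y+4)^{5/2}}{y^{1/2}(y+2)^2}\,dy.
\]
Since $\E\,\CC_n\le1+r\sum_kq_k$, dominated convergence gives $c_\star\le\int_0^\infty Q$. Substituting $u=\sqrt{y/(y+4)}$ and $v=\sqrt{x/(x+4)}$, we find
\begin{align*}
 \int_0^\infty Q(x)\,dx&=8\int_0^1\frac1{(1-u^4)^2}\int_u^1(1-v^2)^2\,dv\,du\\
 &=\frac8{15}\int_0^1\Big(\frac1{(1+u)^2}+\frac3{1+u}+\frac{2-3u}{1+u^2}+\frac{2-7u}{(1+u^2)^2}\Big)du\\
 &=\frac25(\pi+2\log2-1).
\end{align*}

\end{document}
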